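\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1.15in,vmargin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\Bd}{\mathbb B}
\newcommand{\Sm}{\mathbb S}
\newcommand{\wK}{\widetilde K}
\newcommand{\Ga}{\mathcal G}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Maximal curves over $\F_{p^4}$]
{Maximal curves over $\F_{p^4}$ not covered by the Hermitian curve}
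\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For each odd prime power $q$, we write down hyperelliptic curves of
genus $(q\pm1)/2$ that are maximal over $\F_{q^4}$. When $q=p$ is a
sufficiently large prime, we prove that the Hermitian curve of degree
$p^2+1$ does not cover them, even over an algebraic closure.
Ma and Wang obtained maximal curves not covered by the Hermitian
curve over $\F_{q^{2n}}$ for $q>2$ and $n\ge3$; our curves supply the
case $n=2$. It follows that such a curve exists over $\F_{l^2}$ for
all but finitely many odd prime powers $l$ that are not prime.
\end{abstract}
\maketitle

\section{Introduction}

Let $l$ be a power of a prime $p$. By the Hasse--Weil theorem, a
smooth projective geometrically irreducible curve of genus $g$ over
$\F_{l^2}$ has at most $l^2+1+2gl$ rational points, and it is maximal
when equality holds. The Hermitian curve
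\[
 \mathcal H_l:\quad T_0^{l+1}+T_1^{l+1}+T_2^{l+1}=0
\]
is maximal, and by a result of Serre so is every curve that it covers
over $\F_{l^2}$. It is natural to ask for which $l$ there is a maximal
curve that does not arise in this way.

Giulietti and Korchm\'aros found the first examples, for $l=q^3$ with
$q>2$ \cite{GK}; see also \cite{TTT}. Their construction was
generalized to $l=q^n$ with $n$ odd by Garcia, G\"uneri, and
Stichtenoth \cite{GGS} and by Beelen and Montanucci \cite{BM}.
Recently Ma and Wang constructed an $\F_{q^{2n}}$-maximal curve
$\mathcal X_{q,n}$ for every prime power $q$ and every $n$. They
proved that $\mathcal H_{q^n}$ does not cover it over $\F_{q^{2n}}$
if $q>2$ and $n\ge3$ \cite[Theorem~A]{MW}.

The bound $n\ge3$ cannot be lowered within that family, because
$\mathcal X_{q,1}$ and $\mathcal X_{q,2}$ are themselves Hermitian.
In odd characteristic this leaves $l=p$ and $l=p^2$. Beelen,
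Montanucci, and Niemann gave an example for $l=11$ \cite{BMN}.
To our knowledge, the literature contains no example with $l=p^2$.

In this paper we settle the case $l=p^2$ for all large $p$.
Let $q$ be an odd prime power and put
\[
 m=\frac{q+1}2,\qquad
 e=\begin{cases}0,&q\equiv1\pmod4,\\1,&q\equiv3\pmod4.\end{cases}
\]
For $\lambda\ne0$, let $\mathcal C_{q,\lambda}$ be the hyperelliptic
curve
\begin{equation}\label{model}
 y^2=\Phi(x),\qquad
 \Phi(x)=(1+x^2)^e\bigl((1+x^2)^m-\lambda x\bigr).
\end{equation}

\begin{theoremA}
Let $q$ be an odd prime power.
\begin{enumerate}
\item Let $\gamma\in\F_{q^4}^*$ satisfy $\gamma^{q^2}=-\gamma$, and put
$\lambda=2\gamma^m/(\gamma+\gamma^q)$. Then $\lambda^2\ne0,1$, and
$\mathcal C_{q,\lambda}$ is an $\F_{q^4}$-maximal curve of genus
$(q-1)/2+e$.
\item There is a constant $p_0$ with the following property.
If $p\ge p_0$ is prime and $\lambda\in\overline\F_p$ satisfies
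$\lambda^2\ne0,1$, then there is no nonconstant morphism
$\mathcal H_{p^2}\to\mathcal C_{p,\lambda}$ over $\overline\F_p$.
\end{enumerate}
\end{theoremA}

Using Theorem~A for $l=p^2$, and \cite[Theorem~A]{MW} for $l=p^n$
with $n\ge3$, we obtain the following.

\begin{theoremB}
For all but finitely many odd prime powers $l$ that are not prime,
there is an $\F_{l^2}$-maximal curve that is not covered by
$\mathcal H_l$ over $\F_{l^2}$.
\end{theoremB}

No congruence condition is imposed on $p$, and the coverings are not
assumed to be Galois. On the other hand, our proof gives no explicit
value of $p_0$, and we do not settle the case of prime $l$.

To prove maximality, we use identities between Gauss sums to express
the number of points of $\mathcal C_{q,\lambda}$ through the
exponential sums attached to $a+ca^m$. These sums are related to the
Weil representations of $\mathrm{SL}_2(q)$; see \cite{Katz}. For our
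values of $\lambda$ they are evaluated by a quadratic form of rank two.

As in \cite{MW}, the non-covering proof begins by extending functions
from the Hermitian curve to the plane. In \cite{MW} the relations among
these functions have degree less than $l+1$, so they hold on the whole
plane. Our curves have genus only about $\sqrt l/2$, and that argument
does not apply. Instead we obtain a pencil of plane curves with about
$p$ members that touch $\mathcal H_{p^2}$ nearly everywhere they meet
it. We study their osculating conics by the method of St\"ohr and
Voloch \cite{SV}. An auxiliary polynomial, in the manner of Stepanov
\cite{Schmidt} and of Corvaja and Zannier \cite{CZ}, shows that these
conics form a family of bounded degree. Such a family turns out to be
incompatible with \eqref{model}. To keep track of degrees we use an
ultraproduct of Frobenius maps, as in \cite{Hrushovski}.

Section~\ref{sec:family} proves Theorem~A(1).
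Section~\ref{sec:aux} collects the lemmas on heights and conics, and
Section~\ref{sec:noncover} proves Theorem~A(2).

\section{A family of maximal hyperelliptic curves}\label{sec:family}

\subsection{Genus and number of points}

The polynomial $f=(1+x^2)^m-\lambda x$ is prime to $1+x^2$ and
satisfies $f-xf'=(1+x^2)^{m-1}$. Hence $\Phi$ is squarefree of degree
$q+1+2e$, and $\mathcal C_{q,\lambda}$ has genus
\[
 g=m-1+e.
\]

Let $k=\F_r$ with $r=q^{2n}$, so that $r\equiv1\pmod8$. Let $\psi$ be
the canonical additive character of $k$ and $\varphi$ its quadratic
character. For $c\in k^*$ put
\[
 S_0(c)=\sum_{a\in k}\psi(a+ca^m),\qquad
 S_1(c)=\sum_{a\in k}\varphi(a)\psi(a+ca^m).
\]

\begin{proposition}\label{count}
For every $\lambda\in k^*$,
\[
 \#\mathcal C_{q,\lambda}(k)
 =r+1+\varphi(\lambda)\bigl(S_e(2/\lambda)+S_e(-2/\lambda)\bigr).
\]
\end{proposition}

\begin{proof}
The curve has two rational points at infinity, and $m+e$ is odd.
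Separating the terms with $x=0$ or $x^2=-1$ gives
\begin{equation}\label{first-count}
 \#\mathcal C_{q,\lambda}(k)=r+3+2(1-e)\varphi(\lambda)+S,
\end{equation}
where
\[
 S=\sum_{x(1+x^2)\ne0}\varphi(1+x^2)\,
 \varphi\!\left(1-\frac{\lambda x}{(1+x^2)^m}\right).
\]
We extend every multiplicative character, including the trivial one,
by $\chi(0)=0$, and write $\Ga$ and $J$ for Gauss and Jacobi sums.
Thus $\Ga(1)=-1$. For $a\ne0$ and characters $\mu,\theta$, we have
\[
 \varphi(1-a)=\frac1{r-1}\sum_\mu J(\mu^{-1},\varphi)\mu(a),\qquad
 \sum_x\mu(x)\theta(1+x^2)=\sum_{\nu^2=\mu}\nu(-1)J(\nu,\theta).
\]
Therefore
\[
 (r-1)S=\sum_\nu\nu(\lambda^2)\,T(\nu),\qquad
 T(\nu)=\nu(-1)J(\nu^{-2},\varphi)J(\nu,\varphi\nu^{-q-1}).
\]
We claim that
\begin{equation}\label{gauss}
 T(\nu)=\nu^{-1}(4)\,\Ga(\varphi\nu^{-q-1})\,\Ga(\varphi\nu^2)
 -\begin{cases}r-1,&\nu^2=1,\\0,&\nu^2\ne1.\end{cases}
\end{equation}
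If $\nu^4\ne1$, then
\[
 T(\nu)=\nu(-1)\,
 \frac{\Ga(\nu^{-2})\Ga(\varphi)}{\Ga(\varphi\nu^{-2})}\cdot
 \frac{\Ga(\nu)\Ga(\varphi\nu^{-q-1})}{\Ga(\varphi\nu^{-q})}.
\]
Now \eqref{gauss} follows from
$\Ga(\varphi\nu^{-q})=\Ga(\varphi\nu^{-1})$, the Hasse--Davenport
relation
$\Ga(\nu^{-2})\Ga(\varphi)=\nu^{-1}(4)\Ga(\nu^{-1})\Ga(\varphi\nu^{-1})$,
and $\Ga(\chi)\Ga(\chi^{-1})=\chi(-1)r$ for $\chi\ne1$.
If $\nu^4=1$, then $\nu(-1)=\nu(4)=1$. Both sides of \eqref{gauss}
equal $1$ when $\nu^2=1$, and also when $\nu$ has order $4$ and $e=0$.
When $\nu$ has order $4$ and $e=1$, we have $\varphi\nu=\nu^q$.
Then $J(\nu,\varphi)=\Ga(\varphi)$, and both sides equal
$-\Ga(\varphi)$. This proves the claim.

Expanding the Gauss sums in \eqref{gauss} and summing over $\nu$,
we obtain
\[
 S+2=\sum_{\substack{a,b\in k^*\\ \lambda^2b^2=4a^{q+1}}}
 \varphi(ab)\psi(a+b)
 =\varphi(\lambda)\sum_{\pm}\bigl(S_e(\pm2/\lambda)-(1-e)\bigr).
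\]
Substitution in \eqref{first-count} completes the proof.
\end{proof}

\subsection{Maximality}

For $a,b\in k^*$ and $c=a/b^m$, we have
\begin{equation}\label{quadratic}
 S_0(c)+\varphi(b)S_1(c)=\sum_{z\in k}\psi(bz^2+az^{q+1}).
\end{equation}
Weil's bounds \cite[Chapter~II]{Schmidt} give
\begin{equation}\label{weil}
 |S_0(c)|\le(m-1)q^n,\qquad |S_1(c)|\le mq^n.
\end{equation}

\begin{proof}[Proof of Theorem~\textup{A(1)}]
Take $n=2$, and put $a=\gamma+\gamma^q$. Since
$\gamma\notin\F_{q^2}$, we have $\gamma^q\ne\pm\gamma$. So $a\ne0$ and
$\lambda^2-1=-(\gamma-\gamma^q)^2/a^2\ne0$. Both $\gamma$ and $a$ are
roots of $X^{q^2-1}=-1$, and hence are nonsquares in $k$.
Thus $\varphi(\lambda)=(-1)^{m+1}=(-1)^e$.

Let $\Tr$ be the trace from $k$ to $\F_q$. Expanding the product and
using $\gamma^{q^2}=-\gamma$ gives
\[
 \Tr(z)\Tr(\gamma z)=\Tr(\gamma z^2+az^{q+1}),
\]
an identity that also appears in \cite[Section~4]{BBTZ}. Choose
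$\theta\in\F_{q^2}^*$ with $\theta^q=-\theta$. Replacing $z$ by
$\theta z$ gives
\[
 \theta^{-2}\Tr(\theta z)\Tr(\gamma\theta z)=\Tr(\gamma z^2-az^{q+1}).
\]
Each of these quadratic forms is a product of two independent linear
forms, so its exponential sum is $q^3$. By \eqref{quadratic},
\[
 S_0(\pm2/\lambda)-S_1(\pm2/\lambda)=q^3=(2m-1)q^2.
\]
Then \eqref{weil} forces $S_0(\pm2/\lambda)=(m-1)q^2$ and
$S_1(\pm2/\lambda)=-mq^2$. Hence
$\varphi(\lambda)S_e(\pm2/\lambda)=gq^2$, and
Proposition~\ref{count} gives $q^4+1+2gq^2$ rational points.
\end{proof}

\begin{remark}
The family yields maximal curves over $\F_{q^{2n}}$ for every $n\ge2$.
Take $\beta\in\F_{q^{2n}}\setminus\F_{q^2}$, and put
$\alpha=(\beta^q-\beta)^{-1}$, $a=\alpha^q$, and
$b=-(\alpha+\alpha^q)/2$. The radical of
$\Tr_{k/\F_q}(bz^2+az^{q+1})$ is the kernel of
$a^qz^{q^2}+2b^qz^q+az$, which is spanned by $1$ and $\beta^q$.
So \eqref{quadratic} equals $\pm q^{n+1}$, with the same sign for $a$
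and $-a$. As above, $\mathcal C_{q,2b^m/a}$ or its quadratic twist is
maximal.
\end{remark}

\section{Heights and families of conics}\label{sec:aux}

\subsection{Functions of small height}\label{sec:ultra}

Fix an infinite set of primes and a nonprincipal ultrafilter on it.
Sequences indexed by $p$ are identified when they agree on a member of
the ultrafilter. All assertions and estimates about sequences are
understood in the same sense, with implied constants independent of $p$.

Let $K_p=\overline\F_p(s,t)$ be the function field of $\PP^2$. Let
$K'/K_p$ be a finite extension. On the normalization of $\PP^2$ in
$K'$, define the degree of a divisor as its intersection number with
the pullback of a line, divided by $[K':K_p]$. The height $\hgt(a)$ of
$a\in K'$ is the degree of its polar divisor. It does not depend
on $K'$.

Let $\Omega$ be the field of sequences $(a_p)$ with $a_p$ algebraic of
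bounded degree over $K_p$. It is algebraically closed of
characteristic zero. We use the subfields
\begin{align*}
 \kk&=\{a:a_p\in\overline\F_p\},& K&=\{a:a_p\in K_p\},\\
 \Bd&=\{a:\hgt(a_p)=O(1)\},& \Sm&=\{a:\hgt(a_p)=O(p)\}.
\end{align*}
The height of $a_p$ is comparable with the degree in $s,t$ of its
primitive minimal polynomial. Hence $\Bd$ and $\Sm$ are algebraically
closed and stable under $\partial_s$ and $\partial_t$. The Frobenius
map $(a_p)\mapsto(a_p^p)$ is an isomorphism of $\Omega$ onto the common
kernel $\Omega^p$ of these two derivations. Put
\[
 P=(1,s,t),\qquad P_1=(1,s^p,t^p),\qquad P_2=(1,s^{p^2},t^{p^2}).
\]
Then $\Bd$ is the algebraic closure of $\kk(P)$, and
$\Sm_0:=\Sm\cap\Omega^p=\Bd^p$ is the algebraic closure of $\kk(P_1)$.
As for any extension of differential fields, $\Sm$ and the field of
constants $\Omega^p$ are linearly disjoint over $\Sm_0$. We put
$\wK=K\Bd$. By separability, $\wK=K\Sm_0$.

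Zeros and poles of elements of $K\Sm$ are taken on the normalization
of $\PP^2$ in an extension generated by finitely many elements of
$\Sm$. A set of prime divisors is \emph{small} if its total degree is
$O(p)$, and \emph{almost all} means all outside a small set.
A nonzero element of $\Sm$ is a unit at almost all prime divisors.
The derivations $\partial_s,\partial_t$ are regular at almost all
prime divisors, and they lower the order at any prime divisor by at
most $O(1)$. We write $T=(T_0,T_1,T_2)$, and $\langle\,,\rangle$ for
the standard bilinear form.

\begin{lemma}\label{generic}
The following hold.
\begin{enumerate}
\item The elements $s^{p^2},t^{p^2}$ are algebraically independent
over $\Sm$.
\item If $I_1,I_2\in\Sm[T]$ are coprime forms, then the common zeros of
$I_1(P_2)$ and $I_2(P_2)$ form a small set.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Sm$ is algebraic over $\Sm\cap K$, a relation in (1) would
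give one whose coefficients are polynomials in $s,t$ of degree
$O(p)<p^2$. This is impossible.

In (2), the ideal generated by $I_1(1,T_1,T_2)$ and $I_2(1,T_1,T_2)$
contains nonzero polynomials $R_1(T_1)$ and $R_2(T_2)$. We may take
the coefficients of each to be polynomials in $s,t$ of degree $O(p)$
with no common factor. Almost every common zero lies over an affine
plane curve $C$ on which $R_1(s^{p^2})=R_2(t^{p^2})=0$. These
equations force $s^{p^2}$ and $t^{p^2}$ to have degree $O(p\deg C)$
on $C$. But one of $s,t$ has degree at least $(\deg C)/2$ on $C$, so
there is no such curve.
\end{proof}

The coordinates $s,t,s^p,t^p$ are algebraically independent over
$\kk$. We regard $\kk(P,P_1)$ as the function field of
$\PP^2\times\PP^2$.

\begin{lemma}\label{branch}
Let $a\in\Omega$ be algebraic over $\kk(P,P_1)$.
\begin{enumerate}
\item Let $A\in\Bd[X,T]$ be irreducible, of degree $\delta$ in $X$ and
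homogeneous of degree $\nu$ in $T$. If $A(a,P_1)=0$, then
$\hgt(a)=p\nu/\delta+O(\sqrt p)$.
\item If $a\in\wK$, then every prime divisor of $\PP^2\times\PP^2$
that ramifies in $\kk(P,P_1,a)$ has the form $C\times\PP^2$ or
$\PP^2\times C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict to the generic line $\ell:t=\alpha s+\beta$. This does not
change heights. The point $P_1$ lies on the line $\ell'$ with
coefficients $\alpha^p,\beta^p$. In the ultraproduct,
$\alpha,\beta,\alpha^p,\beta^p$ are algebraically independent over
$\kk$. By Bertini's theorem, the cover defined by $a$ remains
irreducible over $\ell\times\ell'$. Let $f:W\to\ell\times\ell'$ be a
smooth projective model of it, of degree $n$, on which $a$ is a
morphism to $\PP^1$.

The surface $W$ is given by a sequence of surfaces in characteristic
$p$. On each of them, $a_p$ determines an irreducible curve $Z$. It
maps with some degree $n'\le n$ onto the graph $\Gamma$ of the
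Frobenius map $\ell\to\ell'$.

Let $D$ be a divisor on $W$. For a suitable integer $j$, both
$jf^*\mathcal O(1,1)+D$ and $jf^*\mathcal O(1,1)-D$ are effective
classes. The degree of $Z$ is unbounded, so $Z$ is not a component of
chosen representatives, and $Z\cdot D=O(p)$. Adjunction now gives
$Z^2\ge-O(p)$. The class $Z_0=Z-(n'/n)f^*\Gamma$ is orthogonal to all
pullbacks under $f$, and $Z_0^2=Z^2-2pn'^2/n\ge-O(p)$. By the Hodge
index theorem,
\begin{equation}\label{hodge}
 Z\cdot D=\frac{n'}n\,\Gamma\cdot f_*D+O(\sqrt p).
\end{equation}
If $D$ is a general fiber of $a$, then $Z\cdot D=n'\hgt(a)$, and
$f_*D$ has degree $n\nu/\delta$ in $P_1$. This proves (1).

In (2), we have $a\in K(b)$ for some $b\in\Bd$. So the normalization
of $Z$ has bounded genus and has $O(1)$ ramification points over
$\Gamma$. If the assertion fails, then $f$ ramifies along a curve $R$
whose image $R'$ dominates both $\ell$ and $\ell'$. By \eqref{hodge},
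$Z\cdot R$ is unbounded.

At each of its points, $\Gamma$ agrees to order $p$ with a line
$\ell\times\{*\}$. Hence the local intersection numbers of $\Gamma$
and $R'$ are bounded, and all but $O(1)$ of them equal one. Outside
$O(1)$ points of $R$, the map $f$ has the local form
$(u,v)\mapsto(u^i,v)$ with $i\ge2$. So $Z\to\Gamma$ ramifies at all
but $O(1)$ points of $Z\cap R$. It follows that $Z\cdot R=O(1)$,
a contradiction.
\end{proof}

\subsection{Two lemmas on conics}

The first lemma concerns the classical quadratic expression that
describes the osculating conics of a plane curve.

\begin{lemma}\label{osculating}
Let $y\ne0$ satisfy $y'''=cy''$ in a differential field of
characteristic $p>5$. Put $\alpha=-2c/3$,
$\beta=-(\alpha'+\alpha^2)/2$, $\rho=y'/y$, and
\begin{equation}\label{R}
 R(y)=\frac{2yy''-y'^2+\alpha yy'+\beta y^2}{y^2}
 =2\rho'+\rho^2+\alpha\rho+\beta.
\end{equation}
Consider a discrete valuation ring that contains $c$, is stable under
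the derivation, and has a uniformizer $\varpi$ with $\varpi'$ a unit.
Let $j=\ord y$. Then $j\equiv0,1$, or $2\pmod p$, and $\ord R(y)$ is
at least $0,-2$, or $1$, respectively.
\end{lemma}

\begin{proof}
The terms of order $j-3$ in $y'''=cy''$ give
$j(j-1)(j-2)\equiv0\pmod p$. Since $\rho-j\varpi'/\varpi$ is regular,
$R=R(y)$ has order at least $-2$, and is regular if $j\equiv0$.
Direct differentiation gives
\[
 R'+(\alpha+2\rho)R=\beta'+\alpha\beta .
\]
Suppose that $j\equiv2$ and $i=\ord R\le0$. As $i+4\not\equiv0$, the
left side has order $i-1<0$, whereas the right side is regular.
This contradiction completes the proof.
\end{proof}

Call a divisor over $\Sm_0$ \emph{fixed} if it is defined over $\kk$,
and \emph{moving} otherwise. In the next statement, $X-\infty$ is to
be read as $1$.

\begin{lemma}\label{rigid}
Let $B\in\Sm_0[X,T]$ be irreducible, of degree $\delta\in\{1,2\}$ in
$X$, and a quadratic form in $T$ that is nondegenerate for general $X$.
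Let $B^*$ be the dual form, with common factors in $X$ removed.
Let $a_1,a_2,b_1,b_2\in\PP^1(\kk)$ be distinct. Adjoin
\[
 \sqrt{(X-a_1)/(X-a_2)}\quad\text{and}\quad\sqrt{(X-b_1)/(X-b_2)}
\]
to the function fields of the surfaces $B=0$ and $B^*=0$,
respectively. If both resulting covers of $\PP^2$ are branched only
along fixed curves, then the function $X$ on $B=0$ is algebraic over
$\kk(T)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the normalization of $\PP^2$ in the function field of
$B=0$. It is either $\PP^2$ or a double plane branched along a fixed
reduced curve $\Delta$ of degree $2$ or $4$. Thus $\Sigma$ is defined
over $\kk$. The divisors $D_a=\{X=a\}$ form a pencil on $\Sigma$, and
the direct image of $D_a$ is the conic $B_a=\{B(a,T)=0\}$.
We record three facts.
\begin{enumerate}
\item[(a)] A moving component of $D_{a_i}$ has even multiplicity.
So either $D_{a_i}$ is fixed, or $D_{a_i}=2M$, where $M$ maps
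birationally onto a moving line.
\item[(b)] If $B_{b_i}$ is smooth, then $D_{b_i}$ is fixed. Indeed,
the dual conic is then a reduced fiber of $B^*=0$, and hence a branch
curve of the second cover.
\item[(c)] If two members of the pencil are fixed, then the pencil is
defined over $\kk$. Every moving member is then generic, and so has
smooth image.
\end{enumerate}

Suppose that $D_{a_1}=2M$, with $M$ lying over a moving line $\ell$.
We claim that at most one other member has singular image, and that
this member is reduced. For $\delta=1$ this is clear, since the pencil
is spanned by $2\ell$ and a smooth conic.

Let $\delta=2$. The line $\ell$ splits in $\Sigma$, so it meets
$\Delta$ with even multiplicities. If it touches $\Delta$ at a smooth
point, then it is a generic tangent line of a component of $\Delta$.
Since the characteristic is zero, $\Delta$ must be a smooth conic.
Then $\Sigma$ is a smooth quadric and every member of $|2M|$ is a pair
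of rulings, contrary to the smoothness of the general $B_a$.

So $\ell$ meets $\Delta$ only at singular points. It contains at most
one $\kk$-point, and is a generic line through that point. Hence
$\Delta$ is a union of concurrent lines. For four lines, $\Sigma$ is a
cone over an elliptic curve, and no curve on it is birational to a
smooth conic under the projection. Thus $\Sigma$ is the quadric cone
$U^2=\Delta(T)$, and the $D_a$ are plane sections $L(T)+cU=0$.
The image of such a section is singular only if the plane contains
the vertex or $c=0$. Each of these is a nontrivial linear condition on
the pencil, and the first holds at $a_1$. A plane that misses the
vertex cuts a reduced section. This proves the claim.

By the claim, (a), and (b), the divisor $D_{a_2}$ and at least one
$D_{b_i}$ are fixed. By (c), $D_{a_1}$ has smooth image, which is
absurd. Hence $D_{a_1}$ is fixed, and likewise $D_{a_2}$.
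By (c) and (b), $D_{b_1}$ is fixed as well. These three fixed fibers
give $X\in\kk(\Sigma)$.
\end{proof}

\section{Non-covering by the Hermitian curve}\label{sec:noncover}

Assume that Theorem~A(2) is false. Then for infinitely many $p$ there
is a covering $\pi:\mathcal H\to\mathcal C_{p,\lambda}$ over
$\overline\F_p$, where $\mathcal H=\mathcal H_{p^2}$ and
$\lambda^2\ne0,1$. Since $\mathcal H$ is defined over $\F_p$, we may
remove a power of Frobenius and take $\pi$ separable. We apply
Section~\ref{sec:ultra} to these primes, so that $\lambda\in\kk$.
Put $N=p^2+1$ and $h=\langle P,P_2\rangle$. Thus $h=0$ is the affine
equation of $\mathcal H$. We identify forms with their values at $P$.

\subsection{A pencil of plane curves}

Let $d_0=2\deg\pi$ be the degree of $\pi^*x$. We extend this function
to the plane by the vector bundle method of \cite{Lazarsfeld}.

\begin{lemma}\label{pencil}
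There are coprime forms $F,G$ of degree $d$ such that $\pi^*x=F/G$ on
$\mathcal H$ and
\begin{equation}\label{degree}
 d(N-d)\le d_0=O(p^3),\qquad p-O(1)\le d\le2p+O(1).
\end{equation}
Moreover, there are nonzero forms $Y,E$ with
\begin{equation}\label{square}
 Y^2=G^{2g+2}\Phi(F/G)+hE .
\end{equation}
\end{lemma}

\begin{proof}
The Hurwitz formula gives $d_0\le N(N-3)/(g-1)\le2N^2/(p-3)$.
The function $\pi^*x$ defines a surjection from
$\mathcal O_{\PP^2}^{2}$ onto a line bundle of degree $d_0$ on
$\mathcal H$. Its kernel $\mathcal E$ is a vector bundle of rank two
with $c_1=-N$ and $c_2=d_0$. In every characteristic, a semistable
bundle of rank two on $\PP^2$ satisfies $c_1^2\le4c_2$
\cite{Schwarzenberger}. So $\mathcal E$ is unstable, and
$\mathcal E(d)$ has a nonzero section for some $d<N/2$.

For minimal $d$, this section gives coprime forms $F,G$ of degree $d$
with $\pi^*x=F/G$. Their base divisor on $\mathcal H$ has degree
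$dN-d_0\le d^2$. This yields first $d=O(p)$, and then $d\le2p+O(1)$.

The rational section $G^{g+1}\pi^*y$ of
$\mathcal O_{\mathcal H}((g+1)d)$ has regular square. It is therefore
the restriction of a form $Y$, and \eqref{square} follows. If $E=0$,
then $\PP^2$ dominates $\mathcal C_{p,\lambda}$, contrary to
L\"uroth's theorem. So $E\ne0$ and $(2g+2)d\ge N$, which gives the
lower bound for $d$.
\end{proof}

From now on $x$ denotes $F/G\in\Sm\cap K$. It has height $d$, and
$x\notin\Omega^p$ because $\pi^*x$ is separable. Put
\[
 z=\sqrt{1+x^2}\in\Sm,\qquad \xi=z^{-p}\in\Omega^p,\qquad
 \eta=\frac z{\lambda x}\in\Sm\setminus\Sm_0.
\]
Then
\begin{equation}\label{relations}
 \xi^{-2}-1=x^{2p},\qquad \lambda^2\eta^2-1=x^{-2},\qquad
 \eta-\xi=\frac{(1+x^2)^m-\lambda x}{\lambda xz^p}.
\end{equation}

After interchanging $s$ and $t$ if necessary, we have
$\partial_tx\ne0$. A prime will denote the derivation
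$\partial_s-(\partial_sx/\partial_tx)\partial_t$, which differentiates
along the fibers of $x$. Thus $x'=0$ and $s'=1$. Put $\kappa=t''$.
We obtain a contradiction separately for $\kappa\ne0$ and $\kappa=0$.
The plane curves $F=cG$ with $\Phi(c)=0$ are called the
\emph{special fibers}. Over each such value $c$, all ramification
indices of $x|_{\mathcal H}$ are even.

\subsection{The case \texorpdfstring{$\kappa\ne0$}{of nonzero kappa}}

Here $h'''=(\kappa'/\kappa)h''$. Take $\alpha,\beta$ as in
Lemma~\ref{osculating}, with $c=\kappa'/\kappa$. Then
$h^2R(h)=I(P_2)$, where
\[
 I(T)=2\langle P,T\rangle\langle P'',T\rangle-\langle P',T\rangle^2
 +\alpha\langle P,T\rangle\langle P',T\rangle+\beta\langle P,T\rangle^2.
\]
This is a nondegenerate quadratic form over $\Sm\cap K$.

\begin{lemma}\label{fibers}
The function $I(P_2)$ vanishes along almost all components of the
special fibers.
\end{lemma}

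\begin{proof}
Discard the multiple components, which divide $G\,dF-F\,dG$.
Discard also the line at infinity, the poles of $t'$, and the zeros
and poles of $\kappa$. Together these form a small set. Let $C$ be the
normalization of a remaining component, of degree $n\le d$. Our
derivation induces $d/ds$ on $C$. Since $\kappa|_C\ne0$, the linear
system of lines on $C$ has generic orders $0,1,2$.

Let $j(Q)$ be the intersection multiplicity with $\mathcal H$ at
$Q\in C$, so that $\sum_Qj(Q)=nN$. Near $Q$, the equation of
$\mathcal H$ agrees to order $p^2>n$ with the equation of a line.
Thus $j(Q)$ is an order of the system of lines at $Q$. The
ramification divisor of this system \cite[Section~1]{SV} gives
\[
 \sum_Q\max\bigl(j(Q)-2,0\bigr)\le3\bigl(2g(C)-2\bigr)+3n=O(pn).
\]

Call $Q$ bad if it lies at infinity, at a base point, or at a singular
point of the fiber, or if it is a zero of $ds$ or a pole of
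$\kappa'/\kappa$. There are $O(pn)$ bad points. At any other point
with $j(Q)>0$, the number $j(Q)$ is a ramification index of
$x|_{\mathcal H}$, and so is even. Hence at least $nN/2-O(pn)$ points
are not bad and have $j(Q)=2$. By Lemma~\ref{osculating}, $R(h)|_C$
vanishes at all of them.

The poles of $R(h)|_C$ lie among the $O(pn)$ points that are bad or
have $j(Q)\ge3$. The zero divisor of $ds$ and the polar divisors of
$\alpha,\beta$ on $C$ have degree $O(pn)$. So \eqref{R} shows that the
polar divisor of $R(h)|_C$ has degree $O(pn)$. Therefore $R(h)|_C=0$.
\end{proof}

\begin{lemma}\label{algebraic}
There is an irreducible $A\in\Sm_0[X,T]$, of degree $1$ or $2$ in $X$,
such that $A(\xi,P_2)=0$ and $A(\eta,T)$ is a nonzero scalar multiple
of $I(T)$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the set of zeros of $\xi-\eta$. We have
$\partial_t(\xi-\eta)=-\partial_t\eta\in\Sm^*$. So at almost all
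members of $\mathcal Z$, the function $\xi-\eta$ is a uniformizer
whose derivative is a unit. For the same reason, the part of the zero
divisor of $\xi-\eta$ supported on any small set has degree $O(p)$.
Since $\hgt(\xi)=pd$, the set $\mathcal Z$ has degree $pd+O(p)$.
By \eqref{relations} and Lemma~\ref{fibers}, $I(P_2)$ vanishes on
almost all of $\mathcal Z$.

Let $V\subset\Sm[X,T]$ be the space of polynomials of degree at most
$5$ in $X$ and homogeneous of degree $5$ in $T$. It has dimension
$126$, and the ideal $\mathfrak a=(X-\eta,I)$ meets it in codimension
$11$. Let $\partial_t$ act on coefficients, and put
\[
 V_j=\{A\in V:\partial_t^iA\in\mathfrak a\text{ for }0\le i<j\}.
\]
By the Leibniz rule, $A\mapsto\partial_t^jA\bmod\mathfrak a$ is
$\Sm$-linear on $V_j$. Since $126>11^2$, there is a nonzero
$A_0\in V_{11}$. For $i\le10$, the function
$\partial_t^i\bigl(A_0(\xi,P_2)\bigr)=(\partial_t^iA_0)(\xi,P_2)$
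vanishes on almost all of $\mathcal Z$. So $A_0(\xi,P_2)$ vanishes
there to order at least $11$. By \eqref{degree}, its height is at most
\[
 5pd+5p^2+O(p)\le10pd+O(p).
\]
Hence $A_0(\xi,P_2)=0$.

By linear disjointness, $A(\xi,P_2)=0$ for some irreducible
$A\in\Sm_0[X,T]$, homogeneous in $T$. As $\eta$ is transcendental over
$\Sm_0$, the form $A(\eta,T)$ is nonzero and squarefree. The function
$A(\eta,P_2)$ vanishes on almost all of $\mathcal Z$, so $I$ divides
$A(\eta,T)$ by Lemma~\ref{generic}(2).

Let $\mathbb M$ be the algebraic closure of $\Sm(\xi)$ in
$\Sm(\xi,P_2)$. It is a function field of one variable over $\Sm$.
By Stein factorization, the irreducible factors of $A(\eta,T)$
correspond bijectively to the places of $\mathbb M$ at which
$\xi=\eta$. Suppose that there is a factor other than $I$. Choose
$\tau\in\mathbb M\setminus\Sm$ whose only pole is the corresponding
place.

Then $\tau$ is integral over $\Sm[1/(\xi-\eta)]$. So, as an element of
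$K\Sm$, it has polar divisor bounded by a fixed multiple of the zero
divisor of $\xi-\eta$, plus a divisor of degree $O(p)$. Also $\tau$ is
regular at the generic point of the curve $X-\eta=I=0$ on the surface
$A=0$. Thus $\tau=A_1(\xi,P_2)/A_2(\xi,P_2)$, with $A_2$ homogeneous
in $T$ and $A_2\notin\mathfrak a$. By Lemma~\ref{generic}(2), applied
to $I$ and $A_2(\eta,T)$, the function $\tau$ is regular on almost all
of $\mathcal Z$. It follows that $\hgt(\tau)=O(p)$, contrary to
$\tau\notin\Sm$.

Thus $A(\eta,T)$ is proportional to $I$, and $A$ is quadratic in $T$.
Let $\delta=\deg_XA$. Taking $p$-th roots in $A(\xi,P_2)=0$ and
applying Lemma~\ref{branch}(1) to $1/z$, we get
$d=2p/\delta+O(\sqrt p)$. Now \eqref{degree} gives $\delta\le2$.
\end{proof}

\begin{proposition}\label{case-one}
The case $\kappa\ne0$ does not occur.
\end{proposition}

\begin{proof}
The line $\langle P,T\rangle=0$ is tangent to the conic $I=0$.
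With $A^*$ the dual form of $A$, we therefore have
\[
 A(\xi,P_2)=0,\qquad A^*(\eta,P)=0.
\]
So $\Sm_0(P_2,\xi)$ and $\Sm_0(P,\eta)$ are the function fields of the
surfaces $A=0$ and $A^*=0$. In particular, $x$ and $z$ are algebraic
over $\kk(P,P_1)$.

Suppose first that $z\in\wK$. Apply Lemma~\ref{branch}(2) to
$\kk(P,P_1,x,z)$. It shows that the extensions
$\Bd(P_1,x,z)/\Bd(P_1)$ and $\Sm_0(P,x,z)/\Sm_0(P)$ are branched only
along curves defined over $\kk$. Applying Frobenius to the first, we
conclude that
\[
 \Sm_0(P_2,\xi,x^p)/\Sm_0(P_2)\qquad\text{and}\qquad
 \Sm_0(P,\eta,x)/\Sm_0(P)
\]
are branched only along fixed curves. By \eqref{relations}, these are
the covers of Lemma~\ref{rigid} for
\[
 B=A,\qquad \{a_1,a_2\}=\{1,-1\},\qquad
 \{b_1,b_2\}=\{1/\lambda,-1/\lambda\}.
\]

Suppose next that $z\notin\wK$. Then $\eta$ is conjugate to $-\eta$
over $\wK$, which contains the coefficients of $A$ and $I$. So
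$A(-\eta,T)$ is proportional to $A(\eta,T)$. As $A$ is irreducible,
this forces $A(X,T)=B(X^2,T)$ with $B$ of degree one in $X$.
We repeat the preceding argument with the field $\kk(P,P_1,x)$, and
with $\xi^2,\eta^2$ in place of $\xi,\eta$. This time
\[
 \{a_1,a_2\}=\{0,1\},\qquad \{b_1,b_2\}=\{\lambda^{-2},\infty\}.
\]

In both cases the four values are distinct, because $\lambda^2\ne1$.
By Lemma~\ref{rigid}, $\xi$ is algebraic over $\kk(P_2)$. Hence $z$
and $x$ are algebraic over $\kk(P_1)$. This gives
$x\in\Sm_0\subset\Omega^p$, a contradiction.
\end{proof}

\subsection{The case \texorpdfstring{$\kappa=0$}{of zero kappa}}

\begin{lemma}\label{small-E}
If $\kappa=0$, then $\deg E=O(p)$.
\end{lemma}

\begin{proof}
The condition $\kappa=0$ means that
$x_{ss}x_t^2-2x_{st}x_sx_t+x_{tt}x_s^2=0$. Let $Q$ be an affine point
of $\mathcal H$ over a root of $\Phi$, at which the $1$-form
$G\,dF-F\,dG$ on the plane does not vanish. The fiber through $Q$ is
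smooth there, and is locally the graph of a function with zero second
derivative. So it has contact at least $p$ with its tangent line, as
does $\mathcal H$. The ramification index of $x|_{\mathcal H}$ at $Q$
is even. Hence the two tangent lines coincide, and the index is at
least $p$.

Only $O(dN)=O(p^3)$ points of $\mathcal H$ have been excluded. Thus
there are at most $(2g+2)d_0/p+O(p^3)=O(p^3)$ points over the roots of
$\Phi$. The Hurwitz formula for $x|_{\mathcal H}$ gives
\[
 N(N-3)\ge2gd_0-O(p^3).
\]
So $d_0\le p^3+O(p^2)$, and \eqref{degree} gives $d\le p+O(1)$.
Hence $\deg E=(2g+2)d-N=O(p)$.
\end{proof}

Assume that $\kappa=0$, and put $\mu=G^{2e+1}/E\in\Sm\cap K$ and
$\Psi=G^p\Phi(x)$. Equation \eqref{square} becomes
\[
 U:=Y^2/E=h+\mu\Psi .
\]
We have $h''=0$ and $\Psi'=0$. Moreover,
\begin{equation}\label{Psi}
 \Psi=z^{2e}(zc_1+xc_2),\qquad
 c_1=(Gz)^p\in\Omega^p,\quad c_2=-\lambda G^p\in\Omega^p.
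\end{equation}
Since $\partial_t(x/z)\ne0$, both $c_1$ and $c_2$ are $\Sm$-linear
combinations of $\Psi$ and $\partial_t\Psi$.

\begin{lemma}\label{small-rho}
The function $\rho=U'/U$ belongs to $\Sm$.
\end{lemma}

\begin{proof}
Since $\rho=\partial_sU/U+t'\partial_tU/U$, the part of its polar
divisor supported on a small set has degree $O(p)$. The same holds for
$\rho'$. Almost every pole of $\rho$ is a plane curve along which a
uniformizer has unit derivative and $j=\ord U$ is positive, even, and
prime to $p$. Those with $j\equiv1\pmod p$ have $j>p$. They form a
small set, because $\deg Y=O(p^2)$.

We have $U''=\mu''\Psi$. If $\mu''=0$, then $j\equiv1\pmod p$ at all
the curves just described, and we are done. Otherwise
$U'''=(\mu'''/\mu'')U''$, and Lemma~\ref{osculating} shows that
$R(U)\in\Sm$. If $R(U)\ne0$, the same lemma shows that the curves with
$j\equiv2\pmod p$ also form a small set, and again we are done.

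It remains to exclude $R(U)=0$. Since
$(U,U',U'')=(h+\mu\Psi,\,h'+\mu'\Psi,\,\mu''\Psi)$, this equation has
the form
\[
 \mathcal Q\bigl(\Psi,\langle P,P_2\rangle,\langle P',P_2\rangle\bigr)=0,
\]
where $\mathcal Q$ is a nondegenerate quadratic form over $\Sm$.
Thus $\Psi$ and $\partial_t\Psi$, and hence $c_1$ and $c_2$, are
algebraic over $\Sm(P_2)$. By linear disjointness, $c_1$ and $c_2$ are
algebraic over $\Sm_0(P_2)$.

By Lemma~\ref{generic}(1), we may treat $P_2$ as a variable point $T$,
and regard $c_1,c_2,\Psi$ as algebraic functions of $T$, homogeneous
of degree one. Then $\Psi$ depends only on $\langle P,T\rangle$ and
$\langle P',T\rangle$, and it is not linear because $\mathcal Q$ is
irreducible. So its Hessian matrix has rank one, with kernel spanned
by $T$ and $n=P\times P'$.

By \eqref{Psi}, this Hessian is a generic member of the pencil spanned
by the Hessians of $c_1$ and $c_2$, since $x/z$ is transcendental over
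$\Omega^p$. In a linear space of symmetric matrices of rank at most
one, all members are proportional. Hence the span of $P_2$ and $n$ is
defined over $\Omega^p$, and so contains $\partial_sn$ and
$\partial_tn$. By Lemma~\ref{generic}(1), both derivatives are
multiples of $n$. Differentiating $\langle n,P\rangle=0$ now shows
that $n$ is orthogonal to $P$, $\partial_sP$, and $\partial_tP$.
This is absurd, since $n\ne0$.
\end{proof}

\begin{proposition}\label{case-two}
The case $\kappa=0$ does not occur.
\end{proposition}

\begin{proof}
The equation $U'=\rho U$ reads
$(\rho\mu-\mu')\Psi=\langle P'-\rho P,P_2\rangle$. The right side is
nonzero by Lemmas~\ref{small-rho} and~\ref{generic}(1). So
$zc_1+xc_2=\langle w,P_2\rangle$, where $w\in\Sm^3$ is a nonzero
multiple of $P'-\rho P$. Differentiating and solving, we obtain
\[
 c_i=\langle w_i,P_2\rangle,\qquad w=zw_1+xw_2,
\]
with $w_i\in\Sm^3$. As $c_i\in\Omega^p$, Lemma~\ref{generic}(1) gives
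$w_i\in\Sm_0^3$. The vectors $w_1,w_2$ are independent, because
$c_2/c_1=-\lambda\xi\notin\Sm$. Since $w$ is proportional to a vector
over $K$, it follows that $z\in\wK$.

Put $w_\pm=\lambda w_1\pm w_2$. Then
\begin{equation}\label{lines}
 \frac{1+\xi}{1-\xi}=\frac{\langle w_-,P_2\rangle}{\langle w_+,P_2\rangle},
 \qquad 2w=x\bigl((\eta+1)w_++(\eta-1)w_-\bigr).
\end{equation}
The $p$-th root of the first expression is
$u=(z+1)/(z-1)=\bigl((z+1)/x\bigr)^2$, which is a square in $\wK$.
By Lemma~\ref{branch}(2), the points $w_+,w_-$ of $\PP^2$ are defined
over $\kk$. Hence $u=u_0u_1$ with $u_0\in\Bd^*$ and $u_1\in\Sm_0^*$.

Now $u'=0$ and $\partial_tu\ne0$, so
$t'=-\partial_su_0/\partial_tu_0\in\Bd$. The point $w$ lies on the
line through $P,P'$ and on the line through $w_+,w_-$. These lines are
distinct, since $P$ lies on no line defined over $\kk$. Both are
defined over $\Bd$, and hence so is the point $w$. By \eqref{lines},
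\[
 v:=\frac{\eta+1}{\eta-1}=v_0v_1,\qquad v_0\in\Bd^*,\quad v_1\in\Sm_0^*.
\]
Consequently
\[
 \frac{\partial_tv/v}{\partial_tu/u}
 =\frac{\partial_tv_0/v_0}{\partial_tu_0/u_0}\in\Bd .
\]
The left side is the nonzero rational function $(dv/v)/(du/u)$ on the
conic $z^2=1+x^2$ over $\kk$. It vanishes at the points with $x=0$,
where $du/u$ has a pole and $v=1$. So it is nonconstant, and therefore
$x\in\Bd$. This contradicts $\hgt(x)=d\ge p-O(1)$.
\end{proof}

Propositions~\ref{case-one} and~\ref{case-two} contradict the
assumption made at the start of this section. This proves
Theorem~A(2).

\end{document}
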